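# The Lorenz P–P process: necessary and sufficient conditions for weak convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lando and Legramanti proved a functional central limit theorem for the empirical Lorenz P–P plot. They assumed positive continuous densities, moments of order $2+\epsilon$, and one support bounded away from zero. We give deterministic conditions that are necessary and sufficient for this convergence, and show that they also validate the bootstrap. For equal nondegenerate distributions, convergence holds exactly when the support is a half-line, even if the mean is infinite. We also show that the worst-case tail of the supremum statistic, over the entire null hypothesis of second-order dominance, converges to $e^{-2x^2}$.

## 1. Setting and previous results

All distributions are on $(0,\infty)$, and means $\mu_H$ may be infinite. For a distribution function $H$ with left-continuous quantile function $H^{-1}$, put
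$$L_H(p)=\int_0^pH^{-1},\qquad \Phi_H(x)=\int_0^xH,\qquad \psi_H(t)=\sup\{z\in[0,1]:L_H(z)\le t\}.$$
The *Lorenz P–P plot* of $X\sim F$ and $Y\sim G$ is $Z=\psi_G\circ L_F$. The variable $X$ dominates $Y$ at second order when $\Phi_F\le\Phi_G$, or equivalently when $Z(p)\ge p$ for all $p$.

Let $F_n,G_m$ be the empirical distribution functions of two i.i.d. samples, which are either independent or matched pairs. Assume $m=m_n\to\infty$ and $n/(n+m)\to\lambda\in[0,1]$. Put
$$r=\frac{nm}{n+m},\qquad Z_{n,m}=\psi_{G_m}\circ L_{F_n},\qquad \mathcal Z_n=\sqrt r\,(Z_{n,m}-Z).$$

Lando and Legramanti [11, Theorem 1] obtain weak convergence of $\mathcal Z_n$ in $C[0,1]$ when $F$ and $G$ have positive continuous densities and moments of order $2+\epsilon$, and $G^{-1}(0+)>0$. To my knowledge this is the best previous result for $\mathcal Z_n$. The closest related results are as follows.

- The proof in [11] passes through convergence of the quantile process in $L^1$. Beare and Kaji [5] showed that this holds if and only if $H^{-1}$ is locally absolutely continuous and $\int\sqrt{u(1-u)}\,dH^{-1}(u)<\infty$. That route therefore requires more than finite variance.
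- Goldie [9] treats Lorenz curves and their inverses for continuous distributions with finite variance. Gribkova, Wang and Zitikis [10] treat integrated quantiles without densities.
- For the ordinary P–P process, Beare and Kaji [6] characterize convergence in $L^1$. In the uniform norm, Aly, Csörgő and Horváth [2] give a sufficient condition of Chibisov–O'Reilly type.
- The dominance tests in [4, 11, 12] use simulated critical values and need support, moment or regularity conditions. The sequential tests in [3] are valid assuming only a lower bound on the support, but use different statistics.

## 2. Results

Write $Q=F^{-1}$, $R=G^{-1}$, $L=L_F$ and $\psi=\psi_G$. We use the conventions $R(0)=R(0+)$, **$R(1)=\infty$**, and $1/\infty=0$. Define
$$\nu=\psi_F(\mu_G),\qquad w=R\circ Z,\qquad \sigma^2(p)=\operatorname{Var}(X\wedge Q(p)),\qquad \omega(p)=\frac p{1-p},$$
and $I_k=(2^{-k-1},2^{-k}]$ for $k\ge1$. The function $w$ is nondecreasing, positive and finite on $(0,\nu)$, and infinite on $[\nu,1)$. Also, $\nu<1$ exactly when $\mu_F>\mu_G$.

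Call a sequence $a_k\ge0$ *fast* if $\sum_k\exp(-c/a_k^2)<\infty$ for every $c>0$. Fast sequences tend to zero and are closed under addition.

**(C)** *$Q$ is continuous on $(0,\nu)$, and $R:[0,1]\to[0,\infty]$ is continuous at every point of $[0,Z(1)]$.*

This excludes gaps in the relevant parts of the supports, and requires $Y$ to be unbounded if $\mu_F\ge\mu_G$. Atoms are allowed.

Assume (C). Call the endpoint $0$ *critical* if $\sigma>0$ on $(0,1)$. Call the endpoint $1$ *critical* if $\nu=1$ and $\mathbb EX^2=\infty$. A *block* is an interval $[p,q]\subset(0,\nu)$ with $\sigma(p)>0$ and
$$\min\{\sigma(q)/\sigma(p),\ \omega(q)/\omega(p)\}=2.$$
The function $\sigma$ is continuous and nondecreasing on $(0,\nu)$, with $\sigma(0+)=0$, and $\sigma(1-)=\infty$ if $\mathbb EX^2=\infty$. So a neighbourhood of each critical endpoint can be tiled by consecutive blocks $J_1,J_2,\dots$. Fix any such tiling.

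**(S)** *At each critical endpoint, the sequence $\max_{J_k}\sigma/w$ is fast.*

Finally, with $\inf\emptyset=\infty$, put
$$\rho(p,h)=\psi\big(L(p)+(p\wedge h)[Q(p+h)-Q(p)]\big)-Z(p),$$
$$d_k(\eta)=\inf\{h>0:\ \rho(p,h)>\eta\text{ for some }p>0\text{ with }p+h\in I_k\}.$$

**(V)** *For every $c>0$,*
$$\lim_{k_0\to\infty}\ \limsup_{\eta\downarrow0}\ \sum_{k\ge k_0}\exp\big(-c\,2^kd_k(\eta)^2/\eta^2\big)=0.$$

Condition (S) is a series test in the spirit of Chibisov and O'Reilly. Condition (V) controls a Vervaat-type remainder at zero.

Realize the data as $X_i=Q(U_i)$ and $Y_j=R(V_j)$ with uniform $U_i,V_j$. Let the Brownian bridges $(B_1,B_2)$ be the joint limit of the two uniform empirical processes. Put
$$\xi(p)=\int_0^{Q(p)}B_1(F(x))\,dx,\qquad \zeta=\xi/w,\qquad \kappa(y)=\frac1y\int_0^yB_2(G(x))\,dx,$$
with $\kappa(0)=\kappa(\infty)=0$.

**Theorem 1.**

**(a)** *Under (C), (S) and (V), for either sampling scheme,*
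$$\mathcal Z_n\rightsquigarrow\mathcal Z:=\sqrt\lambda\,\kappa\circ w-\sqrt{1-\lambda}\,\zeta\quad\text{in }C[0,1].$$
*The Efron bootstrap process $\sqrt r(Z^*_{n,m}-Z_{n,m})$ has the same limit, conditionally on the data in probability. Matched pairs are resampled as pairs.*

**(b)** *Suppose the samples are independent, $0<\lambda<1$, and $G$ is not a point mass. If $\mathcal Z_n$ converges weakly in $C[0,1]$ to any limit, then (C), (S) and (V) hold.*

Part (b) cannot extend to all matched pairs, since $X_i=Y_i$ gives $\mathcal Z_n=0$. The conditions simplify considerably in common cases.

**Corollary 2.** *In the setting of Theorem 1(b):*

1. *If $F=G$, then $\mathcal Z_n$ converges if and only if the support is a half-line.*
2. *Suppose $R(0)>0$, or more generally $Q(p)/w(p)=O(p^{-\theta})$ at zero for some $\theta\in[0,1/2)$.*
   - *If $\mu_F>\mu_G$, convergence is equivalent to (C).*
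   - *If $\mu_F<\mu_G$, convergence is equivalent to (C) together with $\mathbb EX^2<\infty$.*
   - *If $\mu_F=\mu_G$, then (C) and $\mathbb EX^2<\infty$ suffice.*
3. *Suppose $Q(p)\asymp p^a$ and $R(p)\asymp p^b$ at zero, with $a>0$ and $b\ge0$. If $b<2a+1$, item 2 applies. Otherwise $\mathcal Z_n$ does not converge.*

*The sufficiency statements hold for both sampling schemes and all $\lambda$.*

Item 2 contains the theorem of [11], with no densities and no moment condition on $Y$. Here the positive-density assumption of [11] is read as making $Y$ unbounded. Theorem 1(b) shows that this is necessary when $\mu_F\ge\mu_G$. Section 7 shows that (V) does not follow from (C) and (S).

For the supremum statistic $T_{n,m}=\max_p\{p-Z_{n,m}(p)\}$ of [11], no conditions are needed. Let $\mathcal H_0$ be the set of all pairs with $\Phi_F\le\Phi_G$.

**Theorem 3.** *There is an absolute constant $C$ such that, for independent samples with $r\ge2$,*
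$$\sup_{x\ge0}\Big|\sup_{(F,G)\in\mathcal H_0}\mathbb P(\sqrt r\,T_{n,m}>x)-e^{-2x^2}\Big|\le\frac{C\log r}{\sqrt r}.$$
*Hence the test that rejects when $\sqrt r\,T_{n,m}>\sqrt{\log(1/\alpha)/2}$ has size $\alpha+O(r^{-1/2}\log r)$. It is consistent against every alternative.*

Below, $c$ and $C$ are positive constants that may change. We use the Slepian, Sudakov–Fernique and Borell–TIS inequalities in their standard forms.

## 3. Duality and local expansions

We start from the classical conjugacy between $L_H$ and $\Phi_H$ (see [13]):
$$L_H(p)=\int_0^\infty(p-H(x))_+\,dx=\sup_{x>0}\{px-\Phi_H(x)\}.\tag{1}$$
For $0<p<1$, the supremum is attained on $[H^{-1}(p),H^{-1}(p+)]$. It follows that, for $0<t<\infty$,
$$\psi_H(t)=\min_{0<y\le\infty}\frac{t+\Phi_H(y)}y,\tag{2}$$
where the ratio equals $1$ at $y=\infty$. If $z=\psi_H(t)<1$, both $H^{-1}(z)$ and $H^{-1}(z+)$ are minimizers. If $z=1$, then $\infty$ is a minimizer.

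Thus $\psi$ is concave, with supergradient $1/R(\psi(t))$ at $t$. Consequently $Z(q)-Z(p)=\int_p^qQ/w$, and
$$\psi(t+s)\le\psi(t)+s/w(p)\qquad(t\ge L(p),\ s\ge0).\tag{3}$$

Let $E_n$ and $v_n$ be the empirical distribution and quantile functions of the $U_i$. Write $L_n=L_{F_n}$ and
$$\ell_n(p)=-\int_0^{Q(p)}(F_n-F),\qquad \kappa_m(y)=\frac1y\int_0^y(G_m-G),\qquad D_n=\psi\circ L_n-Z.$$
By (1), for $p,u\in(0,1)$,
$$L_n(p)\ge\int_0^{Q(u)}(p-F_n)=L(u)+(p-u)Q(u)+\ell_n(u),\tag{4}$$
with equality at $u=v_n(p)$. Convexity of $L$ gives
$$\ell_n(p)\le L_n(p)-L(p)\le\ell_n(v_n(p)).\tag{5}$$

In particular, $L_n-L=O_P(n^{-1/2})$ uniformly on compact subsets of $(0,1)$. So $D_n\to0$ in probability at each $p<1$. The same holds at $p=1$ by the law of large numbers, or by monotonicity if $\mu_F=\infty$. Since $\psi\circ L_n$ is monotone and $Z$ is continuous, $\|D_n\|_\infty\to0$ in probability.

The map $f\mapsto y^{-1}\int_0^yf(G(x))dx$ is a contraction in the uniform norm. Donsker's theorem therefore gives $\sqrt m\,\kappa_m\rightsquigarrow\kappa$ in $C[0,\infty]$, for every $G$.

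**Lemma 4.** *Let $\Theta\subset[0,1]$ be compact, and let $R$ be continuous at each point of $Z(\Theta)$. Then, uniformly on $\Theta$,*
$$Z_{n,m}-Z=D_n+\kappa_m\circ w+o_P(m^{-1/2}).$$
*If also $\Theta\subset(0,1)$ and $Q$ is continuous at each point of $\Theta\cap(0,\nu)$, then $D_n=\ell_n/w+o_P(n^{-1/2})$ uniformly on $\Theta$.*

*Proof.* Insert each minimizer in (2) into the other minimization problem. This gives
$$\kappa_m(R(z_m))\le\psi_{G_m}(t)-\psi(t)\le\kappa_m(R(\psi(t))).$$
Here $z_m=1$ if $\psi_{G_m}(t)=1$. Otherwise $z_m$ is the empirical $\psi_{G_m}(t)$-quantile of the $V_j$.

It follows that $\|\psi_{G_m}-\psi\|_\infty\le\|G_m-G\|_\infty$. For $t=L_n(p)$, both $z_m$ and $\psi(t)$ therefore tend to $Z(p)$, uniformly in probability. The first claim follows from compactness and the asymptotic equicontinuity of $\sqrt m\,\kappa_m$.

For the second claim, concavity gives $D_n=\tau_n(L_n-L)$, with $\tau_n$ between $1/w$ and $1/R(\psi\circ L_n)$. So $\tau_n\to1/w$ uniformly on $\Theta$ in probability. By (5),
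$$0\le\frac{L_n-L-\ell_n}{w}\le\|F_n-F\|_\infty\,\frac{|Q\circ v_n-Q|}{w}.$$
At every point of $\Theta$, either $Q$ is continuous or $1/w$ tends to zero. By compactness, the last fraction is $o_P(1)$ uniformly on $\Theta$. ∎

## 4. The linear term

Assume (C) in this section. Then $\zeta$ is continuous on $(0,1)$ and vanishes on $[\nu,1)$.

Brownian bridge covariances are nonnegative, and are at least $p(1-q)$ on $[p,q]$. Since $\operatorname{Var}\xi(p)=\sigma^2(p)$, we get, for $p<q$,
$$p(1-q)[Q(q)-Q(p)]^2\le\mathbb E[\xi(q)-\xi(p)]^2\le\sigma^2(q)-\sigma^2(p).\tag{6}$$
Sudakov–Fernique comparison with Brownian motion then gives
$$\mathbb E\sup_{p\le u\le q}|\xi(u)-\xi(p)|\le2\sqrt{\sigma^2(q)-\sigma^2(p)}.\tag{7}$$

**Lemma 5.** *Condition (S) holds if and only if $\zeta$ almost surely extends continuously to $[0,1]$ with $\zeta(0)=0$. In that case $\zeta(1)=0$ whenever $1$ is critical or $\mu_F\ge\mu_G$.*

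*Proof.* If $0$ is not critical, $\zeta$ vanishes near $0$. If $1$ is not critical, then either $\zeta$ vanishes near $1$, or $\sigma$ is bounded and $\xi(1-)$ exists by (7). Moreover $w(1-)=\infty$ if $\mu_F\ge\mu_G$. It remains to treat a critical endpoint. Put $a_k=\max_{J_k}\sigma/w$.

*Sufficiency.* We claim that $\mathbb E\max_{[p,q]}|\xi|/\sigma\le C$ on every block. If $\sigma(q)=2\sigma(p)$, this follows from (7). Otherwise $\omega(q)=2\omega(p)$, and (6) gives
$$\max_{[p,q]}\frac{|\xi|}\sigma\le\frac{|\xi(p)|}{\sigma(p)}+\frac{\max_{[p,q]}|B_1|}{\sqrt{p(1-q)}}.$$
Write $B_1(t)=(1-t)W(\omega(t))$ with $W$ a Brownian motion. The last term then has mean at most $2(1-p)\sqrt{\omega(q)}/\sqrt{p(1-q)}\le4$. This proves the claim.

If $(a_k)$ is fast, Borell–TIS and Borel–Cantelli now give $\max_{J_k}|\zeta|\to0$ almost surely.

*Necessity.* For $p<u<q$, split $\xi(q)$ into $\xi(u)$ and $\xi(q)-\xi(u)$. The second part depends only on $B_1|_{[u,1]}$, while $\xi(p)$ depends only on $B_1|_{[0,p]}$. The Markov property gives
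$$0\le\operatorname{corr}(\xi(p),\xi(q))\le\sigma(u)/\sigma(q)+\sqrt{\omega(p)/\omega(u)}.$$
Choose $t_k\in J_k$ attaining $a_k$, and put $g_k=\xi(t_k)/\sigma(t_k)$. Then $\operatorname{corr}(g_j,g_k)\to0$ uniformly as $|j-k|\to\infty$.

Suppose $\zeta(t_k)=a_kg_k$ converges almost surely. Being Gaussian, it converges in $L^2$. Thus $(a_k)$ is bounded and $\mathbb E[\zeta(t_k)\zeta(t_{2k})]\to0$, so the limit is zero.

Split the indices into finitely many arithmetic progressions on which all correlations are at most $1/2$. On each progression, use Slepian's inequality to compare $(g_k)$ with $((g'+g'_k)/\sqrt2)$, where $g',g'_k$ are independent standard normals. This gives $\limsup a_kg'_k\le0$ almost surely. By the second Borel–Cantelli lemma, $(a_k)$ is fast. ∎

**Lemma 6.** *Under (S), the following sequences are fast, for every $M>1$:*
$$b_k^M=\sup_{p\in I_k}\frac{\sqrt p\,[Q(p)-Q(p/M)]}{w(p)},\qquad b_k'=\sup_{1-p\in I_k}\frac{\sqrt{1-p}\,Q(p)}{w(p)}.$$

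*Proof.* We first prove a general fact. Let $(\zeta_k,g_k)_k$ be jointly centered Gaussian, with the $g_k$ independent standard normals and $\zeta_k\to0$ almost surely. Then $|\operatorname{Cov}(\zeta_k,g_k)|$ is fast.

Indeed, on a finite index set let $A_{jk}=\operatorname{Cov}(\zeta_j,g_k)$. The diagonal of $A$ is the average of $SAS$ over diagonal sign matrices $S$, and $Ag=\mathbb E[(\zeta_k)\mid g]$. Jensen's inequality gives
$$\mathbb E\max_k|A_{kk}g_k|\le\mathbb E\|Ag\|_\infty\le\mathbb E\max_k|\zeta_k|.$$
Almost surely finite Gaussian suprema are integrable, so $\mathbb E\sup_{k\ge k_0}|\zeta_k|\to0$. Hence $A_{kk}g_k\to0$ almost surely, and Borel–Cantelli proves the fact.

We apply it with $\zeta_k=\zeta(p_k)$, where $p_k$ attains at least half the supremum in question. We treat even and odd $k$ separately, so that the increments below are independent.

For $b^M_k$, write $B_1(t)=(1-t)W(\omega(t))$. Let $g_k$ be the standardized increment of $W$ over $[p_k/(2M),p_k/M]$. Then
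$$\operatorname{Cov}(\xi(p_k),g_k)\ge[Q(p_k)-Q(p_k/M)](1-p_k)\sqrt{p_k/(2M)}.$$

For $b'_k$ when $1$ is critical, write $B_1(t)=tW(1/\omega(t))$. Let $g_k$ be the standardized increment of $W$ over $[(1-p_k)/2,1-p_k]$. Then
$$\operatorname{Cov}(\xi(p_k),g_k)=\Phi_F(Q(p_k))\sqrt{(1-p_k)/2},$$
and $\Phi_F(x)\sim x$ as $x\to\infty$.

If $1$ is not critical, then $b_k'$ is eventually zero or $\mathbb EX^2<\infty$. In either case $\sum_k(b_k')^2<\infty$, so $(b_k')$ is fast. ∎

**Lemma 7.** *Under (S), $\sqrt n\,\ell_n/w\rightsquigarrow-\zeta$ in $\ell^\infty(0,1)$.*

*Proof.* We use Alexander's theorem ([1]; see [14, Theorem 2.6.8]): a pointwise separable, pre-Gaussian VC-subgraph class is Donsker if it has an envelope $\bar f$ with $\mathbb P(\bar f>t)=o(t^{-2})$.

The process $-\sqrt n\,\ell_n/w$ is the empirical process indexed by
$$x\mapsto\frac{(Q(p)-x)_+}{w(p)}\quad(p\le\nu/2),\qquad x\mapsto-\frac{x\wedge Q(p)}{w(p)}\quad(p>\nu/2).$$
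Each function is a maximum of two affine functions, so the class is VC-subgraph. It is pointwise separable by continuity in $p$ on each piece. It is pre-Gaussian by Lemma 5.

Evaluate the envelope at $x=Q(u)$. In the first family, (6) shows that the functions with $p\le\delta$ contribute at most $(u(1-\delta))^{-1/2}\sup_{p\le\delta}\sigma/w$. The others are uniformly bounded. Since $\sigma/w\to0$ at zero, this envelope is $o(u^{-1/2})$ as $u\to0$ and bounded elsewhere.

The second family has envelope at most $\sup_{\nu/2\le p\le u\vee(\nu/2)}Q(p)/w(p)$. Since $b_k'\to0$, this is $o((1-u)^{-1/2})$ as $u\to1$ and bounded elsewhere. The tail condition follows. ∎

## 5. Proof of Theorem 1(a)

### A deterministic bound for the remainder

Put $e_n=|\ell_n|/w$ and
$$h_n(p)=\sup_{0\le u\le1}\{2|E_n(u)-u|-|u-p|\}.$$
Then
$$|E_n(u)-u|\le\tfrac12\big(h_n(p)+|u-p|\big),\tag{8}$$
which implies $|v_n(p)-p|\le h_n(p)$. Extend $Z$ by constants outside $[0,1]$.

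**Lemma 8.** *Let $p$ and $v=v_n(p)$ lie in $(0,\nu)$, and put $h=h_n(p)$. Then*
$$D_n(p)\le e_n(v)+Z(p+h)-Z(p),\tag{9}$$
$$D_n(p)\le e_n(v)+e_n(p)+\rho(p,h)\qquad\text{if }p+h<1.\tag{10}$$
*If $D_n(p)<0$, define $s\in(0,p)$ by $L(s)=L_n(p)$, so that $-D_n(p)=Z(p)-Z(s)$. With $q=s\vee(p-h)$,*
$$Z(q)-Z(s)\le2e_n(s),\tag{11}$$
$$Z(p)-Z(t)\le e_n(t)+\int_t^p\frac{Q(u)-Q(t)}{w(u)}\,du\qquad(s\le t\le p).\tag{12}$$

*Proof.* By (5), $L_n(p)\le L(p\vee v)+e_n(v)w(p\vee v)$. Then (3) gives $\psi(L_n(p))\le Z(p\vee v)+e_n(v)$. This proves (9), and also (10) when $v\le p$.

If $v>p$, then
$$L_n(p)=L(p)+\ell_n(p)+\int_{Q(p)}^{Q(v)}(p-F_n).$$
The integrand is at most $p-E_n(p)\le p\wedge h$. Now (3) gives (10).

For (11), assume $q=p-h>s$. By (8), $p-F_n\ge(q-F)/2$ on $[Q(s),Q(q))$. Therefore
$$L(s)\ge\int_0^{Q(q)}(p-F_n)\ge L(s)+(p-s)Q(s)+\ell_n(s)+\tfrac12\big[L(q)-L(s)-(q-s)Q(s)\big].$$
Thus $L(q)\le L(s)+2e_n(s)w(s)$, and (3) gives (11).

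Finally, (4) with $u=t$ gives $(p-t)Q(t)\le e_n(t)w(t)$. Hence $\int_t^pQ(t)/w(u)\,du\le e_n(t)$, which is (12). ∎

### A tail bound

For $a,x>0$,
$$\mathbb P\Big(\sup_{u\le a\wedge1}|E_n(u)-u|\ge x\Big)\le C\exp\Big(-\frac{cnx^2}{a+x}\Big).\tag{13}$$
For $a\le1/2$, this is Bernstein's bound combined with Doob's inequality for the martingale $(E_n(u)-u)/(1-u)$. For $a>1/2$, it follows from the Dvoretzky–Kiefer–Wolfowitz inequality.

Let $\bar h_n(a)=\sup\{h_n(p):p\wedge(1-p)\le a\}$. If $p\le a$ and $h_n(p)>x/2$, then $|E_n(u)-u|\ge2^{i-2}x$ for some $i\ge0$ and some $u\le a+2^ix$. Summing (13) over $i$ and using symmetry gives
$$\mathbb P(\bar h_n(a)\ge x)\le C\exp\Big(-\frac{cnx^2}{a+x}\Big).\tag{14}$$

Let $\Omega_M$ be the event that $\min_iU_i\ge1/(Mn)$, and that $\bar h_n(2^{-k})\le2^{-k-2}$ whenever $2^{-k}\ge M/n$. By (14), $\mathbb P(\Omega_M)\to1$ as $M\to\infty$, uniformly in $n$. On $\Omega_M$, for $n\ge2M$,
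$$h_n(p)\le\tfrac12\max\{p\wedge(1-p),\,M/n\}.\tag{15}$$
For any fast sequence $(\beta_k)$, (14) also gives
$$\mathbb P\Big(\Omega_M,\ \max_{k\ge k_0,\ 2^{-k}\ge M/n}\sqrt n\,\beta_k2^{k/2}\bar h_n(2^{-k})>x\Big)\le C\sum_{k\ge k_0}\exp(-cx^2/\beta_k^2).\tag{16}$$

### The uniform expansion

We prove that
$$\sup_{0<p<1}|D_n-\ell_n/w|=o_P(n^{-1/2}).\tag{17}$$
Lemma 4 gives this on each $[\delta,1-\delta]$, so only the endpoints remain.

Call $W_{n,\delta}$ *negligible* if $\lim_{\delta\to0}\limsup_n\mathbb P(\sqrt n\,W_{n,\delta}>x)=0$ for all $x>0$. To prove negligibility, we may work on $\Omega_M$ with $M$ fixed and $n$ large.

**The endpoint 0.** By Lemmas 5 and 7, $\bar e=\sup_{u\le2\delta}e_n(u)$ is negligible. It suffices to show that $\sup_{p\le\delta}|D_n(p)|$ is negligible.

For positive deviations, use (10). Let $\eta=x/\sqrt n$, and suppose $\rho(p,h_n(p))>\eta$ for some $p\le\delta$. By (15), $p+h_n(p)\in I_k$ for some $k$ with $2^{-k}<4\delta$. For this $k$,
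$$d_k(\eta)\le\min\{2^{-k},\ \bar h_n(2^{-k})\}.$$
By (14), the probability that this happens is at most
$$C\sum_{2^{-k}<4\delta}\exp\big(-cx^22^kd_k(\eta)^2/\eta^2\big).$$
So (V) makes the positive deviations negligible.

For negative deviations with $p\in I_k$ and $p\ge M/n$, we have $q\ge p/2$. Then (11), and (12) with $t=q$, give
$$-D_n(p)\le3\bar e+h_n(p)\sup_{p/2\le u\le p}\frac{Q(u)-Q(u/2)}{w(u)}\le3\bar e+\beta_k2^{k/2}\bar h_n(2^{-k}),$$
where $(\beta_k)$ is fast by Lemma 6. This is negligible by (16).

For negative deviations with $p<M/n$, we have $L_n(p)\ge pQ(1/(Mn))\ge L(p/M^2)$. Thus $s\ge p/M^2$. By (12) with $t=s$ and Lemma 6,
$$-D_n(p)\le\bar e+\int_0^{M/n}\frac{Q(u)-Q(u/M^2)}{w(u)}\,du=\bar e+o(n^{-1/2}).$$

**The endpoint 1, when $\mu_F>\mu_G$.** Take $1-\delta>\nu$. With probability tending to one, $L_n(1-\delta)\ge\mu_G$. Then $D_n=\ell_n/w=0$ on $[1-\delta,1)$.

**The endpoint 1, when $\mu_F<\mu_G$.** Here $w$ is continuous, positive and finite on $[1/4,1]$. By Lemma 7, $\sqrt n\,\ell_n$ is bounded in probability and asymptotically uniformly equicontinuous on $[1/4,1)$. So (5) gives $L_n-L=\ell_n+o_P(n^{-1/2})$ uniformly on $[1/2,1)$. The slopes $\tau_n$ from Lemma 4 converge uniformly to $1/w$ there, which proves (17) on this interval.

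**The endpoint 1, when $\mu_F=\mu_G\le\infty$.** Now $\nu=Z(1)=1$ and $\zeta(1)=0$. So $\bar e=\sup_{u\ge1-2\delta}e_n(u)$ is negligible. By (1), $s\ge p-\|F_n-F\|_\infty$. Outside an event of vanishing probability, (9) and (11) therefore give
$$|D_n(p)|\le2\bar e+Z(p+h_n(p))-Z(p-h_n(p))\qquad(p\ge1-\delta).$$
If $1-p\in I_k$ and $1-p\ge M/n$, then by (15) the increment of $Z$ is at most
$$4(b'_{k-1}+b'_k+b'_{k+1})\,2^{k/2}\bar h_n(2^{-k}).$$
This is negligible by (16). If $1-p<M/n$, the increment is at most $1-Z(1-2M/n)$, which is $o(n^{-1/2})$ because $b_k'\to0$. This completes the proof of (17).

### Conclusion and bootstrap

By (17) and Lemma 4 with $\Theta=[0,1]$,
$$\sup_{0<p<1}\big|\mathcal Z_n-\sqrt r\,(\kappa_m\circ w+\ell_n/w)\big|=o_P(1).\tag{18}$$
Both linear terms are asymptotically tight. Their joint finite-dimensional limits follow from the central limit theorem. Since $\mathcal Z_n$ and $\mathcal Z$ are continuous on $[0,1]$, we obtain $\mathcal Z_n\rightsquigarrow\mathcal Z$ in $C[0,1]$.

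By the theorem of Giné and Zinn [8], the bootstrap empirical process of a suitably measurable Donsker class converges conditionally, in probability, to the original limit. This applies jointly to our two linear terms.

The proof of (18) also applies, unconditionally, with $F_n^*,G_m^*$ in place of $F_n,G_m$, still centered at $F,G$. Its probabilistic inputs remain valid:

- The linear terms converge, now to sums of two independent copies of their previous limits.
- Inequality (13) holds with new constants, because $E_n^*$ has the law of $E_n'\circ E_n$, with $E'_n$ an independent copy of $E_n$.
- We have $\min_iU_i^*\ge\min_iU_i$.
- If $\mu_F<\infty$, the bootstrap mean is consistent, since $\mathbb E\int|F_n^*-F|\to0$ by dominated convergence.

Subtracting the two versions of (18) proves the bootstrap assertion. ∎

## 6. Proof of Theorem 1(b)

Suppose $\mathcal Z_n\rightsquigarrow\mathcal Y$ in $C[0,1]$. Since $Z$ is strictly increasing on $(0,\nu)$, there is a countable dense set $S\subset(0,\nu)$ of points $p$ such that $Q$ is continuous at $p$ and $R$ is continuous at $Z(p)$.

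By Lemma 4, $\mathcal Y|_S$ has the law of $\mathcal Z|_S$. Hence $\mathcal Y$ is centered Gaussian on $[0,\nu]$. Also $\mathcal Y(0)=0$.

Replacing $B_1$ by $-B_1$ preserves the law of $\mathcal Z$. Taking sums and differences, we find that $\kappa\circ w$ and $\zeta$ are each almost surely uniformly continuous on $S$ and tend to zero at $0$.

### Conditions (C) and (S)

If $y_-=R(z)<y_+=R(z+)$ for some $z\in(0,1)$, then
$$\operatorname{Var}[\kappa(y_+)-\kappa(y_-)]=\operatorname{Var}\big[(1-Y/y_+)_+-(1-Y/y_-)_+\big]>0.\tag{19}$$
Indeed, the variable on the right is positive on $\{Y\le y_-\}$ and zero on $\{Y\ge y_+\}$, and both events have positive probability. Thus $R$ has no jump in $(0,Z(1))$, and $w$ is continuous on $(0,\nu)$.

A jump of $Q$ at $p\in(0,\nu)$ would now give $\zeta$ the nonzero jump $[Q(p+)-Q(p)]B_1(p)/w(p)$. So $Q$ is continuous on $(0,\nu)$. It remains to check continuity of $R$ at $Z(1)$.

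Suppose $Z(1)=1$. Then $\mathcal Z_n(\nu)\le0$, so the centered variable $\mathcal Y(\nu)$ vanishes. If $y=R(1-)$ were finite, its variance would be at least $\lambda\operatorname{Var}\kappa(y)=\lambda\operatorname{Var}(Y)/y^2>0$. Hence $R(1-)=\infty$.

Suppose $Z(1)<1$. Then $\nu=1$, and $w$ and $\sigma/w$ are bounded, so $\mathbb EX^2<\infty$. If $R$ jumped from $y_-$ to $y_+$ at $Z(1)$, then (2) would give
$$\mathcal Z_n(1)\le\min_{y\in\{y_-,y_+\}}\sqrt r\,\big\{(\bar X_n-\mu_F)/y+\kappa_m(y)\big\}.$$
The right side converges to the minimum of two centered Gaussian variables. They are distinct by (19), so their minimum has negative mean. This contradicts $\mathbb E\mathcal Y(1)=0$.

Thus (C) holds, and Lemma 5 gives (S).

### Condition (V)

Lemmas 4 and 7, together with the convergence of $\mathcal Z_n$, show that for every $x>0$,
$$\lim_{\delta\to0}\limsup_n\mathbb P\Big(\sqrt n\sup_{p\le\delta}\big(|D_n(p)|+e_n(p)\big)>x\Big)=0.\tag{20}$$

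Suppose (V) fails. Then there are $c_0,\gamma>0$, numbers $\eta_i\to0$, and finite sets $\mathcal K_i$ of integers $k\ge i$, all of one parity, with the following property. For $k\in\mathcal K_i$ there are $p_k,h_k>0$, depending on $i$, such that
$$u_k:=p_k+h_k\in I_k,\qquad \rho(p_k,h_k)>\eta_i,\qquad \sum_{k\in\mathcal K_i}\exp(-c_02^kh_k^2/\eta_i^2)>\gamma.$$
Take $n=n_i=\lfloor c_0/(16\eta_i^2)\rfloor$. Then
$$\sum_{k\in\mathcal K_i}\exp(-8nh_k^2/u_k)>\gamma.\tag{21}$$

Let $A_k=\{E_n(u_k)\le(u_k-2h_k)_+\}$. On $A_k$ we have $p_k-F_n\ge p_k\wedge h_k$ to the left of $Q(u_k)$. So (4) gives
$$L_n(p_k)\ge t_k+\ell_n(p_k),\qquad t_k:=L(p_k)+(p_k\wedge h_k)[Q(u_k)-Q(p_k)].$$
Since $\psi(t_k)>Z(p_k)+\eta_i$, (3) gives $t_k>L(p_k)+\eta_iw(p_k)$. If $e_n(p_k)\le\eta_i/2$, a second use of (3) gives $D_n(p_k)>\eta_i/2$. As $\sqrt n\,\eta_i\to\sqrt{c_0}/4$, (20) forces
$$\mathbb P\Big(\bigcup_{k\in\mathcal K_i}A_k\Big)\to0.\tag{22}$$

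We contradict (22) by Poissonization. Let $N$ be a Poisson process of rate $n$, and put $A_k'=\{N(0,u_k]\le n(u_k-2h_k)_+\}$. Restricted to $(0,1/2]$, the uniform sample has density
$$\mathbb P(\mathrm{Poi}(n/2)=n-j)\,/\,\mathbb P(\mathrm{Poi}(n)=n)$$
with respect to $N$, where $j$ is the number of points. For each $M$, Stirling's formula bounds this away from zero on $|j-n/2|\le M\sqrt n$, for large $n$. So (22) also holds for the events $A_k'$.

Since $\mathbb P(A_k')\ge\exp(-nu_k)$, it follows that $\min_knu_k\to\infty$. The $u_k$ are geometrically spaced. Hence the terms of (21) with $h_k>u_k/4$ contribute at most $\sum_k\exp(-nu_k/2)\to0$. Discard these indices. For large $i$, the remaining sum exceeds $\gamma/2$.

Put $\pi_0=\inf_{\beta\ge0}\mathbb P(\mathrm{Poi}(\beta)\le\beta)$, which is positive by the central limit theorem. For $0\le x\le\beta$, the likelihood ratio of $\mathrm{Poi}(\beta-x)$ to $\mathrm{Poi}(\beta)$ has second moment $\exp(x^2/\beta)$. Cauchy–Schwarz gives
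$$\mathbb P(\mathrm{Poi}(\beta)\le\beta-x)\ge\pi_0^2\exp(-x^2/\beta).$$
The events $A_k''=\{N(u_k/2,u_k]\le n(u_k/2-2h_k)\}$ are independent, because the indices have one parity. Their probabilities are at least $\pi_0^2\exp(-8nh_k^2/u_k)$.

Condition on the smallest $k$ for which $A_k''$ occurs. This involves only points to the right of $u_k/2$. So $N(0,u_k/2]\le nu_k/2$ has conditional probability at least $\pi_0$, and in that case $A_k'$ occurs. Hence
$$\mathbb P\Big(\bigcup_kA_k'\Big)\ge\pi_0\big(1-\exp(-\pi_0^2\gamma/2)\big)$$
for large $i$, a contradiction. ∎

## 7. Proof of Corollary 2, and an example

*Item 2.* We have $\sigma(p)\le\sqrt p\,Q(p)$, so $\sigma/w=O(p^{1/2-\theta})$. The blocks approach zero at least geometrically, so (S) holds at $0$.

Since $L(p)+hQ(p+h)\le L(p+2h)$, near zero we have
$$\rho(p,h)\le Z(p+2h)-Z(p)\le Ch(p+h)^{-\theta}.$$
Thus $2^kd_k(\eta)^2/\eta^2\ge c\,2^{k(1-2\theta)}$ for large $k$, and (V) holds.

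The endpoint $1$ is not critical if $\mu_F>\mu_G$ or $\mathbb EX^2<\infty$. If $\mu_F<\mu_G$ and $\mathbb EX^2=\infty$, then $w$ is bounded and (S) fails.

*Item 1.* Here $w=Q$, and (C) says that the support is a half-line. As in item 2, (V) holds. Under (C), $\zeta(p)=Q(p)^{-1}\int_0^{Q(p)}B_1(F(x))dx$ tends to zero at both endpoints. Lemma 5 gives (S).

*Item 3.* With $\gamma=(a+1)/(b+1)$, we have $Z(p)\asymp p^\gamma$ and $Q/w\asymp p^{\gamma-1}$. If $\gamma>1/2$, item 2 applies. Applying (6) on $[p/M,p]$ with $M$ large gives $\sigma/w\ge cp^{\gamma-1/2}$. So (S) fails if $\gamma\le1/2$. ∎

**Example: (V) is not redundant.** For $k\ge3$, let $t_k=4^k/((k+1)!)^2$. Let $Q(0+)=1$, and let $Q$ rise linearly by $2^{-k}$ on each $[3t_k,4t_k]$. Let $w$ rise linearly from $A/(k+1)!$ to $A/k!$ on each $[2t_k,3t_k]$. Both functions are continuous and locally constant elsewhere.

Since $\sum_kt_k(k+1)!<\infty$, we can choose $A$ so that $\int_0^1Q/w<1$. Put $Z(p)=\int_0^pQ/w$ and $R=w\circ Z^{-1}$, extended by a constant on $[Z(1),1)$. Then $L_G\circ Z=L$, and (C) holds.

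On $[3t_k,3t_{k-1}]$ we have $|\xi|\le\sum_{j\ge k}2^{-j}\max_{[0,4t_j]}|B_1|$. So the supremum of $\zeta^2$ on this interval has mean $O(k^{-2})$. Hence $\zeta(0+)=0$ almost surely. Since $X$ is bounded, Lemma 5 gives (S).

However, $\rho(t_k,3t_k)=\sqrt{t_k}/A$. With $\eta=\sqrt{t_k}/(2A)$ and $4t_k\in I_j$, this gives $2^jd_j(\eta)^2/\eta^2\le9A^2$. So (V) fails.

In this example $X$ and $Y$ are bounded and $\mathcal Z$ has continuous paths, yet $\mathcal Z_n$ does not converge.

## 8. Proof of Theorem 3

For every pair $F,G$,
$$\max_p\{p-Z(p)\}=\sup_{y>0}\frac1y\int_0^y(F-G).\tag{23}$$
Both sides are nonnegative. For $d\ge0$, the left side is at most $d$ if and only if $L_G((p-d)_+)\le L_F(p)$ for all $p$. By (1), this means $(p-d)y-\Phi_G(y)\le L_F(p)$ for all $p$ and $y$. Since $\sup_p\{py-L_F(p)\}=\Phi_F(y)$, this is equivalent to $\Phi_F(y)-\Phi_G(y)\le dy$ for all $y$. This proves (23), an instance of Toland–Singer duality.

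Applying (23) to $F_n,G_m$ gives
$$\big|T_{n,m}-\max_p\{p-Z(p)\}\big|\le\|F_n-F\|_\infty+\|G_m-G\|_\infty,$$
which proves consistency.

By the Komlós–Major–Tusnády theorem [7], a uniform empirical process of size $n\ge2$ can be coupled with a Brownian bridge so that their uniform distance is at most $C\log n/\sqrt n$ with probability at least $1-C/n$. Apply this independently to the two uniform samples. Put $a=r/n$, so that $1-a=r/m$, and put $\epsilon=C\log r/\sqrt r$.

*Upper bound.* Let $(F,G)\in\mathcal H_0$. By (23), outside an event of probability $C/r$, the statistic $\sqrt r\,T_{n,m}$ is within $\epsilon$ of $\sup_y\{\Gamma(y)-\sqrt r\,\Delta(y)\}$, where
$$\Gamma(y)=\frac1y\int_0^y\big(\sqrt a\,B_1\circ F-\sqrt{1-a}\,B_2\circ G\big),\qquad \Delta(y)=\frac1y\int_0^y(G-F)\ge0.$$

Let $H=aF+(1-a)G$ and $f_y(x)=(1-x/y)_+$. The law of total covariance gives
$$\operatorname{Cov}_H(f_y,f_{y'})=\operatorname{Cov}(\Gamma(y),\Gamma(y'))+a(1-a)\Delta(y)\Delta(y').$$
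So, for an independent standard normal $g$, the process $\Gamma+\sqrt{a(1-a)}\,g\Delta$ has the law of $y\mapsto y^{-1}\int_0^yB\circ H$, where $B$ is a Brownian bridge. The latter process is bounded above by $\max B$.

On the event $\{g\ge-2\sqrt r\}$, we have $\Gamma-\sqrt r\,\Delta\le\Gamma+\sqrt{a(1-a)}\,g\Delta$. Hence
$$\mathbb P(\sqrt r\,T_{n,m}>x)\le\mathbb P(\max B>x-\epsilon)+e^{-2r}+C/r.$$
The function $\mathbb P(\max B>x)=\exp(-2x_+^2)$ is Lipschitz, so the upper bound follows.

*Lower bound.* We use the power transformation of [11, Section 6]. Take $X_i=U_i^\theta$ and $Y_j=V_j^\theta$, so that $F=G$. Put $y=u^\theta$ in the empirical version of (23).

As $\theta\to\infty$, $(1-(U_i/u)^\theta)_+\to\mathbf 1\{U_i<u\}$. Thus $\liminf_\theta T_{n,m}$ is at least the one-sided two-sample Smirnov statistic $D^+$ of the uniform samples. Fatou's lemma and the same coupling give
$$\sup_{\mathcal H_0}\mathbb P(\sqrt r\,T_{n,m}>x)\ge\mathbb P(\sqrt r\,D^+>x)\ge e^{-2(x+\epsilon)^2}-C/r.\qquad∎$$
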